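\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{enumitem}
\usepackage[capitalize]{cleveref}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\CeqP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\val}{val}

\newcommand{\defproblem}[3]{
  \begin{center}
    \noindent\fbox{
    \begin{minipage}{0.95\textwidth}
      #1 \\
      {\bf Input:} #2 \\
      {\bf Task:} #3
    \end{minipage}
    }
  \end{center}
}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{$\NP^{\PP}$-Completeness for Problems Related to\\ Hypergraph Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

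\begin{document}
\maketitle

\begin{abstract}
Recognizing the degree sequences of simple $k$-uniform hypergraphs is $\NP$-complete for every fixed $k\ge 3$. When $k$ is part of the input, a realization may have exponentially many edges, and it has been open whether the problem is in $\NP$. We show that it is $\NP^{\PP}$-complete. In particular, it is in $\NP$ if and only if $\NP=\PP$. The same classification holds for hypergraphs with edges of any size and for the Chow parameters of Boolean functions. The reductions build on the binary gadgets that Rohwedder and W\k{e}grzycki designed for integer programs with few constraints.

The matching upper bound holds for every binary integer program with explicitly many rows whose exponentially many columns are given by a circuit. We prove that some solution of such a program can be reconstructed, inside the polynomial hierarchy, from polynomially many of its entries.
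\end{abstract}

\section{Introduction}

Which integer vectors are degree sequences? For graphs, Erd\H{o}s and Gallai~\cite{eg} answered this in 1960 with a list of inequalities and a parity condition. For hypergraphs, no comparable answer has been found. Colbourn, Kocay, and Stinson~\cite{cks} raised the complexity of the $3$-uniform case in 1986. Liu~\cite{liu} showed that linear inequalities together with the obvious divisibility condition cannot suffice. Deza, Levin, Meesum, and Onn~\cite{dlmo} finally proved $\NP$-completeness for $k=3$, and hence for every fixed edge size $k\ge 3$.

This paper concerns the general problem, where $k$ belongs to the input. We identify an edge with its incidence vector and write $\sigma(H)=\sum_{x\in H}x$ for a finite set $H$ of vectors. All numbers are encoded in binary.

\defproblem{Uniform Degree Sequence}{
  Edge size $k\ge 1$, vector $d\in\Z^n$.
}{
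  Decide if there is a set $H\subseteq\{0,1\}^n$ with $\sigma(H)=d$ in which every vector has exactly $k$ ones.
}

Listing the edges of $H$ is no longer a polynomial certificate. W\l{}odarczyk~\cite{wlo} records it as an open problem whether \textsc{Uniform Degree Sequence} is in $\NP$. Dynamic programming over partial degree vectors, combined with Savitch's theorem, gives membership in $\mathsf{PSPACE}$. We are not aware of earlier work that locates the problem more precisely between $\NP$ and $\mathsf{PSPACE}$.

We also consider two variants without a condition on the edge sizes, see e.g.~\cite{sah}. In the second one, $(N,d)$ is the vector of \emph{Chow parameters}~\cite{chow} of the Boolean function with support $H$. It carries the same information as the Fourier coefficients of degree at most one.

\defproblem{Degree Sequence}{
  Vector $d\in\Z^n$.
}{
  Decide if there is a set $H\subseteq\{0,1\}^n$ with $\sigma(H)=d$.
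}

\defproblem{Chow Vector}{
  Integer $N$, vector $d\in\Z^n$.
}{
  Decide if there is a set $H\subseteq\{0,1\}^n$ with $|H|=N$ and $\sigma(H)=d$.
}

In each case we call $H$ a \emph{realization}. All three problems are binary integer programs with few rows and one variable for each potential edge. They are therefore special cases of the following problem.

\defproblem{Implicit Binary ILP}{
  Boolean circuit that maps each index $i\in\{0,1\}^\ell$ to a column $A_i\in\Z^m$, right-hand side $b\in\Z^m$.
}{
  Decide if there is $x\in\{0,1\}^{2^\ell}$ with $\sum_i x_iA_i=b$.
}

Recall that $\NP^{\PP}=\NP^{\#\Poly}$ is nondeterministic polynomial time with an oracle for exact counting. It contains the polynomial hierarchy $\PH$ by Toda's theorem~\cite{toda}. Our main result determines the complexity of all four problems.

\begin{theorem}\label{thm:main}
Each of the following problems is $\NP^{\PP}$-complete under polynomial-time many-one reductions:
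\begin{enumerate}[label=(\arabic*)]
  \item \textsc{Uniform Degree Sequence}, also when restricted to $n=2k$;
  \item \textsc{Degree Sequence};
  \item \textsc{Chow Vector};
  \item \textsc{Implicit Binary ILP}, also when restricted to columns in $\{0,1\}^m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:np}
\textsc{Uniform Degree Sequence} is in $\NP$ if and only if $\NP=\PP$. It is not in $\PH$ unless $\PH$ collapses.
\end{corollary}

Indeed, membership in $\NP$ is equivalent to $\NP^{\PP}=\NP$, which implies $\NP=\PP$. Conversely, $\PP$ is closed under complement, so $\NP=\PP$ gives $\NP=\mathsf{coNP}$ and $\NP^{\PP}=\NP$. The second statement follows from $\PH\subseteq\NP^{\PP}$. By adding isolated vertices, hardness extends to $k\le n^{\varepsilon}$ for every fixed $\varepsilon>0$. We do not determine the complexity for polylogarithmic $k$.

The closest earlier hardness result is due to Gopalan, Nisan, and Roughgarden~\cite{gnr}. They showed that linear optimization over the convex hull of all Chow vectors is $\#\Poly$-hard. This already implies that \textsc{Chow Vector} is outside $\PH$ unless $\PH$ collapses. However, optimization over this polytope, and by the ellipsoid method~\cite{gls} also membership in it, takes polynomial time with a counting oracle. \Cref{thm:main} shows that the integer problem is strictly harder, unless $\Poly^{\PP}=\NP^{\PP}$.

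Our starting point is the work of Rohwedder and W\k{e}grzycki~\cite{rw} on fine-grained equivalences between integer programs with few constraints. Its central idea is that logarithmically many $0/1$ rows, organized by binary digits, can do the work of a large coefficient. In particular, they force $2^s$ variables to take a common value using only $O(s)$ rows; see also~\cite{kpw} for earlier digit gadgets. There, this keeps a parameter small. Here, it keeps the whole instance small, because only the rows have to be written down. We use the doubling gadget to express an existential quantifier in front of a count, and we use binary digits once more to remove the circuit from the instance.

The last step is the main obstacle. Deza et al.~\cite{dlmo} restrict the available edges to a hyperplane, by choosing degrees that force all edges on one side of it into the realization. To write down these degrees one has to count the forced edges. This is easy for $k=3$, but $\#\Poly$-hard in general. We give each constraint its own binary digits, which makes the forced edges easy to count even though the remaining edges encode an arbitrary circuit.

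\subsection{Hardness for threshold functions}

A set $H\subseteq\{0,1\}^n$ is a \emph{threshold set} if it is the intersection of the cube with a halfspace. Chow~\cite{chow} proved that a threshold set is the only realization of its parameters. Recognizing these parameters is the decision version of the exact Chow parameters problem, which is closely related to the inverse Banzhaf problem in voting theory. Diakonikolas and Pavlou~\cite{dp} proved $\NP$-hardness of the latter. Our reductions give hardness for a counting class.

\begin{theorem}\label{thm:threshold}
It is $\CeqP$-hard to decide whether $(N,d)$ is realized by a threshold set.
\end{theorem}

Since $\NP^{\CeqP}=\NP^{\PP}$~\cite{toran}, this problem is also outside $\PH$ unless $\PH$ collapses. We do not claim a matching upper bound for it.

\subsection{Algorithm for implicitly given columns}

If the variables of \textsc{Implicit Binary ILP} may take any nonnegative integer value, then the problem is in $\NP$, because Eisenbrand and Shmonin~\cite{es} guarantee a solution with polynomial support. With binary variables, every solution may have exponential support. Algorithms for bounded integer programs, including the recent one of Chen, Mao, and Zhang~\cite{cmz}, read all columns and so take exponential time in our setting. We show that a counting oracle compensates for the lack of sparse solutions.

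\begin{theorem}\label{thm:upper}
\textsc{Implicit Binary ILP} is in $\NP^{\PP}$.
\end{theorem}

The proof treats the lexicographically smallest solution as a concept to be learned. On a small set of columns there are few possible partial right-hand sides, and each determines the solution on that set. Hence a small sample predicts most other entries, and a majority vote over several samples predicts all of them.

\section{Reductions}

We start from a standard $\NP^{\PP}$-complete problem and follow the chain in \Cref{fig:chain}. Inputs may contain negative numbers; such instances of the degree problems are simply no-instances.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,align=center,font=\small}]
  \node[box] (maj) at (0,2) {\textsc{E-Majsat}};
  \node[box] (ilp) at (4.6,2) {\textsc{Implicit}\\ \textsc{Binary ILP}};
  \node[box] (con) at (9.2,2) {\textsc{Constrained}\\ \textsc{Chow Vector}};
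  \node[box] (chow) at (9.2,0) {\textsc{Chow Vector}};
  \node[box] (uni) at (4.6,0) {\textsc{Uniform}\\ \textsc{Degree Sequence}};
  \node[box] (deg) at (0,0) {\textsc{Degree}\\ \textsc{Sequence}};
  \draw[->] (maj) -- node[above,font=\small] {\Cref{lem:ilp}} (ilp);
  \draw[->] (ilp) -- node[above,font=\small] {\Cref{lem:constrained}} (con);
  \draw[->] (con) -- node[left,font=\small] {\Cref{lem:chow}} (chow);
  \draw[->] (chow) -- node[above,font=\small] {\Cref{lem:uniform}} (uni);
  \draw[->] (uni) -- node[above,font=\small] {\Cref{lem:general}} (deg);
\end{tikzpicture}
\caption{The chain of reductions behind \Cref{thm:main}.}
\label{fig:chain}
\end{figure}

The last three reductions use the following form of the forcing argument from~\cite{chow,dlmo}. For a finite set $U$ of vectors and a linear function $w$, let
\[
  U^+=\{x\in U: w(x)>0\}\quad\text{and}\quad U^0=\{x\in U: w(x)=0\}.
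\]

\begin{lemma}\label{lem:force}
Let $b$ be a vector with $w(b)=0$. A set $H\subseteq U$ satisfies $\sigma(H)=b+\sigma(U^+)$ if and only if $H=U^+\cup H'$ for some $H'\subseteq U^0$ with $\sigma(H')=b$.
\end{lemma}
\begin{proof}
The ``if'' direction is immediate. If $\sigma(H)=b+\sigma(U^+)$, then $\sum_{x\in H}w(x)=\sum_{x\in U^+}w(x)$. The right side is the largest possible sum of $w$ over a subset of $U$, and it is attained only when $U^+\subseteq H\subseteq U^+\cup U^0$. Take $H'=H\setminus U^+$.
\end{proof}

\subsection{Implicit Binary ILP}

Given a circuit $\varphi(y,z)$ with $y\in\{0,1\}^r$ and $z\in\{0,1\}^s$, and an integer $0\le K\le 2^s$, it is $\NP^{\PP}$-hard to decide whether there is some $y$ with
\begin{equation}\label{eq:emaj}
  |\{z:\varphi(y,z)=1\}|\ge K .
\end{equation}
The case where $K$ stands for a majority is the $\NP^{\PP}$-complete problem \textsc{E-Majsat} of Littman, Goldsmith, and Mundhenk~\cite{lgm}.

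\begin{lemma}\label{lem:ilp}
\textsc{Implicit Binary ILP} with columns in $\{0,1\}^m$ is $\NP^{\PP}$-hard.
\end{lemma}
\begin{proof}
We first make the threshold a power of two. Add a bit $z_0$ to $z$. If $z_0=0$, evaluate $\varphi$; if $z_0=1$, accept exactly when $z$, read as a number, is less than $2^s-K$. This adds $2^s-K$ to every count. So from now on $z\in\{0,1\}^{s+1}$ and the threshold in~\eqref{eq:emaj} is $2^s$.

Introduce a binary variable $x_{y,z}$ for every pair with $\varphi(y,z)=1$, and require
\begin{equation}\label{eq:count}
  \sum_{y,z}x_{y,z}=2^s .
\end{equation}
It remains to ensure that all selected pairs have the same $y$. For this we use a $0/1$ version of the doubling gadget from~\cite{rw}.

\begin{claim}\label{cl:doubling}
There is a system of $3s$ equations with $0/1$ coefficients over binary variables, and a sum $P_s$ of $2^s$ of its variables, such that $P_s$ takes exactly the values $0$ and $2^s$ on the solutions of the system.
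\end{claim}

We prove the claim below. For each $j\in\{1,\dotsc,r\}$, take a separate copy of the system, call its sum $P^{(j)}_s$, and add the equation
\begin{equation}\label{eq:link}
  P^{(j)}_s+\sum_{y,z\,:\,y_j=1}x_{y,z}=2^s .
\end{equation}
Given~\eqref{eq:count}, the $j$th copy and~\eqref{eq:link} can be satisfied exactly when all or none of the selected pairs have $y_j=1$. Thus the program is feasible if and only if there are $2^s$ accepted pairs with a common $y$.

The program has $1+r(3s+1)$ rows. A variable is named either by a pair $(y,z)$ or by its position in one of the gadgets. Its column can be computed from this name in polynomial time, and hence by a circuit that we can construct in polynomial time. Indices that name no variable receive the zero column.
\end{proof}

\begin{proof}[Proof of \Cref{cl:doubling}]
Let each of $P_h$ (for $0\le h\le s$) and $Q_h,Q'_h$ (for $0\le h<s$) be the sum of its own $2^h$ binary variables. For $0\le h<s$, require
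\[
  P_h+Q_h=2^h,\qquad P_h+Q'_h=2^h,\qquad Q_h+Q'_h+P_{h+1}=2^{h+1}.
\]
These equations imply $P_{h+1}=2P_h$, so $P_s=2^sP_0\in\{0,2^s\}$. Both values occur: set all variables in the sums $P_h$ to one value and all remaining variables to the other.
\end{proof}

\subsection{Constrained Chow Vector}

Next, we replace the circuit by linear equations that every edge must satisfy. We call an affine function $g$ with integer coefficients \emph{local} if it depends on at most five variables and $|g(x)|\le 3$ for all $x\in\{0,1\}^n$.

\defproblem{Constrained Chow Vector}{
  Local functions $g_1,\dotsc,g_q$, integer $N$, vector $d\in\Z^n$.
}{
  Decide if there is a set $H\subseteq F$ with $|H|=N$ and $\sigma(H)=d$, where
  \[
    F=\{x\in\{0,1\}^n: g_1(x)=\dots=g_q(x)=0\}.
  \]
}

The natural encoding has one coordinate for each wire of the circuit. We would then have to prescribe how often each wire is set, which we do not know. We avoid this by pairing every evaluation of the circuit with its complement.

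\begin{lemma}\label{lem:constrained}
\textsc{Implicit Binary ILP} with columns in $\{0,1\}^m$ reduces to \textsc{Constrained Chow Vector}.
\end{lemma}
\begin{proof}
Let $K=2^\ell$. Add an input bit to the circuit that, when set, replaces the column by zero. With these $K$ extra zero columns, the program is feasible if and only if some set of \emph{exactly} $K$ indices has column sum $b$.

Assume that the circuit has only AND and NOT gates. Introduce a binary variable for each input and each gate, an auxiliary variable $c'$ for each AND gate $c$, and a \emph{flag} $f$. Impose the equations
\begin{equation}\label{eq:gates}
\begin{aligned}
  a+a'+f&=2c+c' &&\text{for each gate } c=a\wedge a',\\
  a+c&=1 &&\text{for each gate } c=\neg a .
\end{aligned}
\end{equation}

\begin{claim}\label{cl:mirror}
For each input $i$ of the circuit, \eqref{eq:gates} has exactly one binary solution $e(i)$ with $f=0$ and input variables $i$. In it, every gate variable holds the value of its gate. The binary solutions with $f=1$ are exactly the complements $\mathbf 1-e(i)$.
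\end{claim}

The proof is given below. For $j\in\{1,\dotsc,m\}$, let $a_j$ be the variable of the $j$th output. Add new variables $o_j,o'_j$ and the equation
\begin{equation}\label{eq:out}
  a_j+1-f=2o_j+o'_j .
\end{equation}
This determines $o_j$ and $o'_j$, and $o_j=1$ holds exactly when $a_j=1$ and $f=0$. All equations in~\eqref{eq:gates} and~\eqref{eq:out} are local. We ask for $N=2K$ edges and the degrees
\[
  b_j \text{ for } o_j,\qquad 2K-2b_j \text{ for } o'_j,\qquad K \text{ for every other variable}.
\]

Suppose that $I$ is a set of $K$ indices with column sum $b$. Take the $2K$ distinct vectors $e(i)$ and $\mathbf 1-e(i)$ for $i\in I$, and extend each of them by~\eqref{eq:out}. Every variable of~\eqref{eq:gates} has degree $K$, since the vectors come in complementary pairs. The degree of $o_j$ is $\sum_{i\in I}(A_i)_j=b_j$. Summing~\eqref{eq:out} over all edges shows that $o'_j$ has degree $K+2K-K-2b_j=2K-2b_j$.

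Conversely, let $H$ be a realization. As $f$ has degree $K$, exactly $K$ edges have $f=0$. By \Cref{cl:mirror} they belong to $K$ distinct indices. Only these edges contribute to the degree of $o_j$, and each contributes the $j$th entry of its column. Hence these $K$ columns sum to $b$.
\end{proof}

\begin{proof}[Proof of \Cref{cl:mirror}]
For $f=0$, the first equation says that $c$ and $c'$ are the binary digits of $a+a'$, so $c=a\wedge a'$. The second says $c=\neg a$. The first two statements follow by induction along the circuit. Replacing every variable $v$, including $f$, by $1-v$ turns the first equation into $3-(a+a'+f)=3-(2c+c')$ and the second into $2-(a+c)=1$. So complementation preserves solutions and switches the value of $f$.
\end{proof}

\subsection{Chow Vector}

We now remove the equations. Applying \Cref{lem:force} to them directly could require counting the solutions of the system. Instead, we let each edge record the value of each $g_j$ in binary. Forcing the records to be correct needs only easy counts. The degrees of the digits then force the recorded values to be zero.

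\begin{lemma}\label{lem:chow}
\textsc{Constrained Chow Vector} reduces to \textsc{Chow Vector}. The reduction preserves the number of realizations.
\end{lemma}
\begin{proof}
For each $j\in\{1,\dotsc,q\}$, add a block $u_j\in\{0,1\}^3$ of new coordinates, and let $\val(u_j)\in\{0,\dotsc,7\}$ be the number it encodes. To keep track of the number of edges, we put a leading $1$ in front of every vector. Thus
\[
  U=\{(1,x,u): x\in\{0,1\}^n,\ u\in\{0,1\}^{3q}\},
\]
and a \textsc{Chow Vector} instance on $n+3q$ coordinates asks whether a given vector is the sum of a subset of $U$. Define
\[
  e_j=g_j(x)+3-\val(u_j)\qquad\text{and}\qquad w=\sum_{j=1}^q 8^{q-j}e_j .
\]
Using the leading coordinate for the constants, we regard $w$ as a linear function. On $U$ we have $|e_j|\le 7$, and $7\sum_{i>j}8^{q-i}<8^{q-j}$. So the sign of $w$ is the sign of the first nonzero $e_j$. In particular, $U^0$ contains exactly one vector for each $x$, namely the one with $\val(u_j)=g_j(x)+3$ for all $j$.

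Let $u^*$ be the vector with $\val(u^*_j)=3$ for all $j$, and set $b=(N,d,Nu^*)$. If $H'\subseteq U^0$ has sum $b$, then it has $N$ elements, and each coordinate of $u$ has degree $0$ or $N$. Therefore every element has $u=u^*$, which means that its part $x$ lies in $F$. Conversely, $(1,x,u^*)\in U^0$ for every $x\in F$. Hence the subsets of $U^0$ with sum $b$ correspond bijectively to the realizations of the given instance.

If $w(b)\ne0$, no such subset exists and we output a fixed no-instance. Otherwise, we output $b+\sigma(U^+)$. \Cref{lem:force} gives the required bijection, and the following claim bounds the running time.
\end{proof}

\begin{claim}\label{cl:offset}
The vector $\sigma(U^+)$ can be computed in polynomial time.
\end{claim}
\begin{proof}
Partition $U^+$ into the sets $U^+_j$ on which $e_1=\dots=e_{j-1}=0$ and $e_j>0$. Fix $j$ and $x$, and write $\gamma_i=g_i(x)+3\in\{0,\dotsc,6\}$. The vectors of $U^+_j$ with this $x$ are described as follows: block $i<j$ encodes $\gamma_i$, block $j$ encodes any of $0,\dotsc,\gamma_j-1$, and the later blocks are arbitrary. The sum of a given coordinate over these vectors is $8^{q-j}$ times
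\begin{itemize}[noitemsep]
  \item $\gamma_j$, for the leading coordinate;
  \item $\gamma_j x_v$, for the coordinate $x_v$;
  \item $\gamma_j$ times the corresponding bit of $\gamma_i$, for a coordinate of block $i<j$;
  \item the number of integers in $\{0,\dotsc,\gamma_j-1\}$ with the corresponding bit set, for a coordinate of block $j$;
  \item $\gamma_j/2$, for a coordinate of a later block.
\end{itemize}
Each expression depends on at most ten known entries of $x$. We sum it over all $x\in\{0,1\}^n$ by enumerating these entries and multiplying by a power of two. Doing this for every $j$ and every coordinate yields $\sigma(U^+)$.
\end{proof}

\subsection{Uniform Degree Sequence}

\begin{lemma}\label{lem:uniform}
\textsc{Chow Vector} reduces to \textsc{Uniform Degree Sequence} with twice as many vertices as the edge size.
\end{lemma}
\begin{proof}
Let $(N,d)$ be an instance on $n$ coordinates. Create a pair of vertices $v,v'$ for each $v\in\{1,\dotsc,n\}$. Set $k=n$, and let $U$ consist of the incidence vectors of all $n$-element sets of vertices. Writing $|x|$ for the sum of all $2n$ entries of $x$, define the linear function
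\[
  w(x)=\sum_{v=1}^n 2^{n-v}\Bigl(x_v+x_{v'}-\frac{|x|}{n}\Bigr).
\]
On $U$, each bracket is $-1$, $0$, or $1$, and the first nonzero bracket determines the sign of $w$. So $U^0$ consists of the sets with exactly one vertex from each pair. These correspond to the vectors in $\{0,1\}^n$.

Let $b_v=d_v$ and $b_{v'}=N-d_v$. Then $|b|=nN$ and $w(b)=0$. The subsets of $U^0$ with sum $b$ have $N$ elements, and they correspond to the realizations of $(N,d)$. By \Cref{lem:force}, we may output $b+\sigma(U^+)$.

To compute this vector, group the sets in $U^+$ by the first pair $v$ that they do not meet exactly once. Such a set has one vertex from each earlier pair, both $v$ and $v'$, and $n-v-1$ of the $2(n-v)$ later vertices. Here $v<n$, and the group has size
\[
  2^{v-1}\binom{2(n-v)}{n-v-1}.
\]
By symmetry, an earlier vertex lies in half of these sets, and a later vertex in a fraction $(n-v-1)/(2(n-v))$ of them. The vertices $v$ and $v'$ lie in all of them.
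\end{proof}

\subsection{Degree Sequence}

\begin{lemma}\label{lem:general}
\textsc{Uniform Degree Sequence} reduces to \textsc{Degree Sequence}.
\end{lemma}
\begin{proof}
We may assume that $N=(d_1+\dots+d_n)/k$ is an integer, as otherwise the answer is no. Add a vertex $0$, and let
\[
  U=\{0,1\}^{n+1},\qquad w(x)=x_1+\dots+x_n-kx_0,\qquad b=(N,d).
\]
Then $w(b)=0$. Apart from the zero vector, $U^0$ consists of the $k$-element subsets of $\{1,\dotsc,n\}$, each extended by vertex $0$. So $b$ is the sum of a subset of $U^0$ if and only if $d$ has a $k$-uniform realization. By \Cref{lem:force}, we may output $b+\sigma(U^+)$. The entry of $\sigma(U^+)$ at vertex $0$ is $\sum_{j>k}\binom nj$, and every other entry is $2^{n-1}+\sum_{j>k}\binom{n-1}{j-1}$.
\end{proof}

\Cref{lem:ilp,lem:constrained,lem:chow,lem:uniform,lem:general} establish all hardness statements of \Cref{thm:main}. For membership, we write the first three problems as \textsc{Implicit Binary ILP} with indices $i\in\{0,1\}^n$. The column of $i$ is $i$ for \textsc{Degree Sequence} and $(1,i)$ for \textsc{Chow Vector}. For \textsc{Uniform Degree Sequence}, it is $i$ if $i$ has $k$ ones and zero otherwise. Thus \Cref{thm:upper}, proved in \Cref{sec:upper}, completes the proof of \Cref{thm:main}.

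\subsection{Threshold functions}

\begin{proof}[Proof of \Cref{thm:threshold}]
Deciding whether a circuit $\varphi$ has exactly $K$ satisfying inputs is $\CeqP$-complete~\cite{wagner}. By adding one satisfying input, we may assume $K\ge1$. Let $\#\varphi$ denote the true number.

Take the equations~\eqref{eq:gates} for $\varphi$, together with $a+f=1$ for the output variable $a$. By \Cref{cl:mirror}, the solution set $F$ consists of $\#\varphi$ complementary pairs, one for each satisfying input. Ask for $2K$ edges with all degrees equal to $K$. Any $K$ pairs form a realization, and every realization has $K$ edges with $f=0$. Now apply \Cref{lem:chow} and consider the resulting \textsc{Chow Vector} instance.

If $K>\#\varphi$, it has no realization. If $K<\#\varphi$, it has at least two, so by Chow's theorem none is a threshold set. (This theorem is the case $U^0=\emptyset$, $b=0$ of \Cref{lem:force}.) If $K=\#\varphi$, then in the notation of \Cref{lem:chow} it is realized by
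\[
  U^+\cup\{(1,x,u)\in U^0: u=u^*\}.
\]
This is the subset of $U$ on which $(3q+1)\,w\ge\lVert u-u^*\rVert_1$, since $w$ is integral on $U$ and the right side is at most $3q$. The right side is an affine function on the cube, so the realization is a threshold set.
\end{proof}

\section{Algorithm for implicitly given columns}\label{sec:upper}

This section proves \Cref{thm:upper}. We identify the indices with the integers $0,\dotsc,2^\ell-1$. Let $\Delta\ge1$ bound the absolute values of all column entries. The number of output bits of the circuit gives such a bound with $\log\Delta$ polynomial in the input size.

A \emph{pattern} on a set $T$ of indices is a vector $y\in\{0,1\}^T$, and its \emph{sum} is $\sum_{i\in T}y_iA_i$. We order the patterns on $T$ by the value $\sum_{i\in T}2^iy_i$. This is a lexicographic order, so two explicitly given patterns can be compared in polynomial time. A pattern is \emph{reduced} if it is the smallest pattern on $T$ with its sum.

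Suppose that the program is feasible, and let $x^*$ be its smallest solution in this order. Arguments like the next one also appear in~\cite{rwspace}.

\begin{lemma}\label{lem:reduced}
For every set $T$ of indices, the restriction of $x^*$ to $T$ is reduced. There are at most $(2|T|\Delta+1)^m$ reduced patterns on $T$.
\end{lemma}
\begin{proof}
A smaller pattern on $T$ with the same sum could be substituted into $x^*$, which would give a smaller solution. Distinct reduced patterns have distinct sums, and all sums lie in $\{-|T|\Delta,\dotsc,|T|\Delta\}^m$.
\end{proof}

Let $h$ be the smallest positive integer with
\begin{equation}\label{eq:h}
  (4h\Delta+1)^m\cdot 2^{-h/4}\le\frac1{12}.
\end{equation}
Then $h=O(m\log(2m\Delta))$, which is polynomial in the input size.

A \emph{hint} consists of indices $i_1,\dotsc,i_{2h-1}$, not necessarily distinct, and bits $\lambda_1,\dotsc,\lambda_h$. It makes a \emph{prediction} for every index $i$, as follows. Let $T=\{i_1,\dotsc,i_{2h-1},i\}$, and let $y$ be the smallest reduced pattern on $T$ with $y_{i_\nu}=\lambda_\nu$ for all $\nu\le h$. The prediction is $y_i$, or $0$ if there is no such pattern. It is \emph{wrong} if it differs from $x^*_i$.

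The next proof uses the symmetrization argument of Vapnik and Chervonenkis~\cite{vc}.

\begin{lemma}\label{lem:weak}
For every probability distribution $D$ on the indices, some hint is wrong with probability at most $1/3$ at an index drawn from $D$.
\end{lemma}
\begin{proof}
Draw $i_1,\dotsc,i_{2h}$ independently from $D$. Let $T$ be the set of these indices and let $\lambda_\nu=x^*_{i_\nu}$ for $\nu\le h$. Let $y$ be the smallest reduced pattern on $T$ that agrees with these bits. It exists by \Cref{lem:reduced}. We say that a pattern \emph{errs} at position $\nu$ if it differs from $x^*$ at $i_\nu$. Let $E$ be the number of positions at which $y$ errs. All of them are among the last $h$ positions.

We first show that $\Pr[E>h/4]\le1/12$. Permuting the sample uniformly at random does not change its distribution. So fix the sample and apply a random permutation. The set $T$ and its reduced patterns do not depend on the permutation. Consider a reduced pattern that errs at $t>h/4$ positions. The probability that all of them are moved into the last $h$ positions is
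\[
  \binom ht\Big/\binom{2h}t\le2^{-t}\le2^{-h/4}.
\]
If $E>h/4$, this happens for at least one reduced pattern, namely $y$. By \Cref{lem:reduced} and~\eqref{eq:h}, the union bound gives probability at most $1/12$.

Since $E\le h$, we get $\mathbb E[E]\le h/4+h/12=h/3$. The pattern $y$ does not depend on the order of the last $h$ indices. Therefore it errs at each of these positions with the same probability, which is at most $1/3$. Finally, $y_{i_{2h}}$ is exactly the prediction for $i_{2h}$ of the hint $(i_1,\dotsc,i_{2h-1},\lambda_1,\dotsc,\lambda_h)$. This hint is independent of $i_{2h}$, so some fixed outcome of it is wrong with probability at most $1/3$.
\end{proof}

We combine hints by a majority vote, as in boosting~\cite{fs} and in the sample compression schemes of Moran and Yehudayoff~\cite{my}.

\begin{lemma}\label{lem:majority}
There are $R=18\ell+1$ hints such that, for every index $i$, the majority of their predictions equals $x^*_i$.
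\end{lemma}
\begin{proof}
There are finitely many hints and indices. By \Cref{lem:weak} and the minimax theorem, there is a distribution on hints under which the prediction at each fixed index is wrong with probability at most $1/3$. Draw $R$ hints independently from it. By Hoeffding's inequality, the probability that at least half of them are wrong at a given index is at most $\exp(-2R/6^2)<e^{-\ell}$. A union bound over the $2^\ell$ indices completes the proof.
\end{proof}

It remains to check a list of hints with a counting oracle. For this we use a theorem of Toda and Watanabe~\cite{tw}.

\begin{theorem}[Toda and Watanabe]\label{thm:tw}
For every language $L\in\PH$ and every polynomial $\pi$, the function
\[
  \alpha\mapsto\bigl|\{\beta\in\{0,1\}^{\pi(|\alpha|)}:(\alpha,\beta)\in L\}\bigr|
\]
can be computed in polynomial time with a $\#\Poly$ oracle.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:upper}]
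The algorithm guesses $R=18\ell+1$ hints, which takes $O(Rh(\ell+1))$ bits. They define a vector $x\in\{0,1\}^{2^\ell}$, where $x_i$ is the majority of the predictions for $i$. The algorithm accepts if and only if $\sum_ix_iA_i=b$. Every guess defines a binary vector, so an infeasible instance is never accepted. For a feasible instance, \Cref{lem:majority} provides a guess with $x=x^*$.

We show how to compute $\sum_ix_iA_i$. A hint predicts $1$ at $i$ if and only if there \emph{exists} a pattern $y$ on $T$ such that
\begin{itemize}[noitemsep]
  \item $y$ agrees with the bits of the hint and $y_i=1$;
  \item \emph{every} smaller pattern has a different sum; and
  \item for \emph{every} smaller pattern that agrees with the bits of the hint, there \emph{exists} a still smaller pattern with the same sum as that one.
\end{itemize}
As $|T|\le2h$, this is a $\Sigma_3^p$ condition on the instance, the hint, and $i$. Consequently, deciding whether $x_i=1$ is a problem in $\Poly^{\Sigma_3^p}\subseteq\PH$. For each row $j$, we have
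\begin{align*}
  \sum_ix_i(A_i)_j={}&\bigl|\{(i,t): x_i=1,\ 1\le t\le (A_i)_j\}\bigr|\\
  &-\bigl|\{(i,t): x_i=1,\ 1\le t\le -(A_i)_j\}\bigr| .
\end{align*}
Both terms count strings of polynomial length that satisfy a condition in $\PH$. By \Cref{thm:tw}, they can be computed in polynomial time with a $\#\Poly$ oracle. Hence the problem is in $\NP^{\#\Poly}=\NP^{\PP}$.
\end{proof}

\end{document}
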